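\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Problem}[Thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\colon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
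\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}


\title[Algebras with few irreducible components]{Algebras whose module varieties have few irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski and Schr\"oer proved that a finite-dimensional algebra without loops is hereditary if all its varieties of representations are irreducible.
We show that it suffices to test a single variety, and that for every non-hereditary algebra without loops the number of irreducible components grows at least linearly.
This rate is optimal.
We then allow one loop at each vertex, assuming that the relations are homogeneous in the other arrows.
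The number of components is again either bounded or of at least linear growth.
It is bounded exactly for those tensor algebras over truncated polynomial rings whose Coxeter group, which we define explicitly, is finite.
In characteristic zero every finite Coxeter group occurs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main results}


\subsection{Introduction}
Fix an algebraically closed field $K$, a finite quiver $Q$ and an admissible ideal $\cI$ of its path algebra, and put $A = KQ/\cI$.
For a dimension vector $\bd$ we write $\rep(A,\bd)$ for the variety of representations of $A$ with dimension vector $\bd$, and $\irr(A,\bd)$ for the number of its irreducible components.
By \cite{Bo}, counting the irreducible components in a connected component of a module variety of any finite-dimensional $K$-algebra reduces to this setting.

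In the terminology of Bobi\'nski and Schr\"oer, $A$ is \emph{geometrically irreducible} if $\irr(A,\bd) = 1$ for all $\bd$.
Our starting point is their main theorem.

\begin{Thm}[Bobi\'nski, Schr\"oer \cite{BS1}]\label{thm:BS}
If $Q$ has no loops, then $A$ is geometrically irreducible if and only if it is hereditary.
\end{Thm}

They also show that the local geometrically irreducible algebras are the truncated polynomial rings.
The geometrically irreducible algebras with two simple modules were determined in \cite{BS2}, \cite{Bob} and \cite{BZ}.
For quivers without shortcuts, \cite{BS2} proves that all others are glued from these.

All these results separate the value $\irr(A,\bd) = 1$ from the larger ones.
Here we ask how large the larger ones have to be.
We say that $A$ is \emph{geometrically bounded} if $\sup_\bd \irr(A,\bd) < \infty$, and that $A$ is \emph{abundant} if there is a dimension vector $\bd$ with
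$$
\irr(A,r\bd) \ge r+1 \qquad \text{for all } r \ge 1.
$$

\begin{Problem}\label{problem}
Which algebras are geometrically bounded?
Are all the others abundant?
\end{Problem}

We solve Problem~\ref{problem} for all algebras without loops and for a large class of algebras with loops.
For arbitrary algebras we obtain necessary conditions.

\subsection{Main results}\label{sec:main}
The first result strengthens Theorem~\ref{thm:BS} in two ways.
Let $\dimv(A)$ be the dimension vector of the regular module ${_A}A$.

\begin{Thm}\label{thm:noloops}
If $Q$ has no loops, then the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is hereditary;
\item[(ii)] the single variety $\rep(A,\dimv(A))$ is irreducible;
\item[(iii)] $A$ is geometrically bounded;
\item[(iv)] $A$ is not abundant.
\end{itemize}
\end{Thm}

Algebras of finite global dimension have no loops \cite{I}, \cite{L}.
This gives the next statement.

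\begin{Cor}\label{cor:gldim}
If $2 \le \gldim(A) < \infty$, then $A$ is abundant and $\rep(A,\dimv(A))$ is reducible.
\end{Cor}

The linear rate cannot be improved.
For the quiver $1 \to 2 \to 3$ bound by the path of length two, the components correspond to the maximal pairs of ranks of the two maps.
Hence $\irr(A,\bd) \le d_2+1$ for all $\bd$, with equality for $\bd = (r,r,r)$.

The second result makes no assumption on $Q$.
A module $M$ is \emph{rigid} if $\Ext^1_A(M,M) = 0$.

\begin{Thm}\label{thm:general}
If $A$ is not abundant, then the following hold:
\begin{itemize}
\item[(a)] Rigid $A$-modules have projective and injective dimension at most one.
\item[(b)] Every oriented cycle in $Q$ is a product of loops, and the local algebras $e_iAe_i$ are selfinjective.
\item[(c)] Put $S := \prod_i e_iAe_i$ and $J := \bigoplus_{i \not= j} e_jAe_i$.
Then $J$ is an ideal, $B := J/J^2$ is projective over $S$ on both sides, and $\bigoplus_{k \ge 0} J^k/J^{k+1}$ is isomorphic to the tensor algebra $T_S(B)$.
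\item[(d)] If $A$ is geometrically bounded and $e_iAe_i \not= K$, then the simple $e_iAe_i$-module is $\Omega$-periodic.
\end{itemize}
\end{Thm}

In the presence of loops, boundedness is much weaker than geometric irreducibility.
To describe it we need two definitions.

A \emph{uniserial pro-species} (compare \cite{Ku}) is a pair $(S,B)$ of the following kind.
The algebra $S = S_1 \times \cdots \times S_n$ has factors $S_i = K[X]/(X^{c_i})$ with $c_i \ge 1$.
The $S$-$S$-bimodule $B$ is finite-dimensional, each $B_{ji} := e_jBe_i$ is free over $S_j$ and over $S_i$, and for a suitable numbering we have $B_{ji} = 0$ unless $i < j$.

For $i < j$ write $S_i = K[x]/(x^a)$ and $S_j = K[y]/(y^b)$.
Then $B_{ji}$ is a module over
$$
R := K[[x,y]]/(x^a,y^b).
$$
We call $f \in K[[x,y]]$ \emph{elementary of level $m$} if, possibly after exchanging $(x,a)$ and $(y,b)$, one of the following holds:
\begin{itemize}
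\item[(E1)]
$f = x - h(y)$ with $h$ of order $\tau \in \{1,2,3\}$, $a \ge 2$, $b = \tau a$, and $m = 3,4,6$ for $\tau = 1,2,3$, respectively.
\item[(E2)]
$f \equiv (y-\xi x)(y-\eta x)$ modulo $(x,y)^3$ with $\xi,\eta \in K^*$, $a = b = m \ge 4$, and $m$ is the least $k \ge 1$ for which
$\theta_k := \sum_{p=0}^{k-1} \xi^p\eta^{k-1-p}$ vanishes.
\end{itemize}
Define $m_{ij} = m_{ji}$ to be $2$ if $B_{ji}$ is a free $R$-module (possibly zero).
Define it to be $m$ if $B_{ji}$ is isomorphic to $R^k \oplus R/fR$ or to $R^k \oplus fR$, with $k \ge 0$ and $f$ elementary of level $m$.
In all other cases let $m_{ij} := \infty$.
Proposition~\ref{prop:ranktwo} shows that this is well defined.
The \emph{Coxeter group} of $(S,B)$ is the Coxeter group with Coxeter matrix $(m_{ij})$.

We grade $KQ$ by giving degree $0$ to the loops and degree $1$ to the other arrows.
A \emph{shortcut} is an arrow of degree $1$ which is parallel to a path of degree at least $2$.

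\begin{Thm}\label{thm:loops}
Suppose that $Q$ has at most one loop at each vertex.
Suppose also that $\cI$ is homogeneous, or that no shortcut of $Q$ has loops at both of its ends.
Then the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is geometrically bounded;
\item[(ii)] $A$ is not abundant;
\item[(iii)] $A \cong T_S(B)$ for a uniserial pro-species $(S,B)$ with finite Coxeter group.
\end{itemize}
\end{Thm}

Hereditary algebras have Coxeter type $A_1 \times \cdots \times A_1$.
The geometrically irreducible algebras listed in \cite[Theorem~1.1]{BZ} have type $A_1 \times A_1$ or $A_2$.

In characteristic zero all finite types occur in Theorem~\ref{thm:loops}, including $H_3$, $H_4$ and $I_2(m)$.
Indeed, a connected Coxeter graph of finite type has at most one label $m \ge 4$; if it has none, pick any $m \ge 2$.
Take $c_i = m$ for all $i$ and $B_{ji} = R/fR$ on each edge.
Here $f = x-y$ on the edges with label $3$, and $f = (y-x)(y-\zeta x)$ on the remaining edge, where $\zeta$ is a primitive $m$-th root of unity.

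The theorem applies to the algebras of Gei{\ss}, Leclerc and Schr\"oer \cite{GLS}.
Note that we count components of the varieties of all modules, not just of the locally free ones.

\begin{Cor}\label{cor:GLS}
Let $H = H(C,D,\Omega)$ be the algebra attached in \cite{GLS} to a generalized Cartan matrix $C$ with symmetrizer $D = \operatorname{diag}(c_1,\ldots,c_n)$ and acyclic orientation $\Omega$.
Delete from the valued graph of $C$ all edges $\{i,j\}$ with $\gcd(c_i,c_j) = 1$.
If the result is a disjoint union of Dynkin diagrams, then $H$ is geometrically bounded.
Otherwise $H$ is abundant.
\end{Cor}

\subsection{The remaining cases}
We do not settle Problem~\ref{problem} for all algebras.
Two cases are left.

The first is that of inhomogeneous relations along shortcuts between vertices with loops.
Section~\ref{sec:example} shows that (i) need not imply (iii) there, so the second hypothesis of Theorem~\ref{thm:loops} cannot be dropped.

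The second is that of several loops at a vertex.
By Theorem~\ref{thm:general}(d), a geometrically bounded algebra can have these only where $e_iAe_i$ has a periodic simple module.
Over a commutative artinian local ring of embedding dimension at least two, the residue field has unbounded Betti numbers, see \cite[Section~8.1]{Av}.
So for the equivalence of (i) and (iii), the first hypothesis of Theorem~\ref{thm:loops} may be replaced by commutativity of the algebras $e_iAe_i$.

\subsection{Related work}
The proofs do not use Theorem~\ref{thm:BS} or the later classification results, but several tools come from earlier work.
The grading, the passage to tensor algebras and the stratification by Jordan types appear in \cite[Section~5]{BS1} and \cite[Section~3]{BS2}.
From a different geometric hypothesis, Bobi\'nski and Schr\"oer \cite{BS3} deduce that all idempotent quotients of $A$ are $1$-Iwanaga--Gorenstein, which should be compared with Theorem~\ref{thm:general}(a).

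Our proof of boundedness is modelled on the proof of Gabriel's theorem by Bernstein, Gelfand and Ponomarev \cite{BGP}, and on Kac's description of reflections by Grassmannians \cite{Ka}.
Reflection functors for tensor algebras of the present kind are developed in \cite{GLS} and \cite{Ku}.
What we add is that, on irreducible components, reflections act linearly on Jordan types up to a bounded error.

Lemma~\ref{lem:fusion} is a version of the fusion rule for permutation matrix factorizations, see \cite{BR} and \cite{DRR}.
Finite Coxeter groups also govern a different finiteness problem, the representation type of fusion quivers, by work of Heng \cite{He} and of Elias and Heng \cite{EH}.

\subsection{Notation}
Modules are finite-dimensional, and they are left modules unless we say otherwise.
We write $\hom$ and $\ext^k$ for the dimensions of $\Hom$ and $\Ext^k$.
Outside Corollary~\ref{cor:GLS}, $D$ is the $K$-dual and $\Omega$ is the syzygy operator.
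A \emph{component} is always an irreducible component.


\section{Varieties of representations}


\subsection{Conventions}
The vertices of $Q$ are $1,\ldots,n$, with idempotents $e_1,\ldots,e_n$.
An arrow $\alpha$ from $s(\alpha)$ to $t(\alpha)$ lies in $e_{t(\alpha)}Ae_{s(\alpha)}$.
The points of $\rep(A,\bd)$ are the $A$-module structures on $\bigoplus_i K^{d_i}$ in which $e_i$ acts as the $i$-th projection.
The orbits of $G(\bd) := \prod_i \GL_{d_i}(K)$ are the isomorphism classes, and the orbit of $M$ has dimension $\dim G(\bd) - \hom_A(M,M)$.
Rigid modules have open orbits by Voigt's Lemma \cite[Proposition~1.1]{Ga}.
Transposing matrices gives $\irr(A,\bd) = \irr(A^{\rm op},\bd)$.

\subsection{Separating components}

\begin{Lem}\label{lem:separate}
Let $E$ be an $A$-module, and let $M$ and $N$ lie in the same component of $\rep(A,\bd)$.
If $\Ext_A^1(E,M) = 0 = \Ext_A^1(E,N)$, then $\hom_A(E,M) = \hom_A(E,N)$.
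\end{Lem}

\begin{proof}
A projective resolution of $E$ gives, for $X \in \rep(A,\bd)$, a complex
$$
\Hom_A(P_0,X) \xrightarrow{\phi_X} \Hom_A(P_1,X) \xrightarrow{\psi_X} \Hom_A(P_2,X).
$$
Its terms can be identified with fixed vector spaces, and its maps depend polynomially on $X$.
We have $\rk(\phi_X) + \rk(\psi_X) \le \hom_A(P_1,X)$, with equality for $X = M$ and $X = N$.
On the given component the two ranks attain their maxima at a common point.
So both are maximal at $M$ and at $N$.
The claim follows, since $\Hom_A(E,X) = \Ker(\phi_X)$.
\end{proof}

\begin{Prop}\label{prop:rigid}
If there is a rigid $A$-module $E$ with $\pdim(E) \ge 2$ or $\idim(E) \ge 2$, then $A$ is abundant.
\end{Prop}

\begin{proof}
By duality we may assume that $\Ext_A^2(E,L) \not= 0$ for some $L$.
Choose an exact sequence $0 \to L \to I \to L' \to 0$ with $I$ injective, and put $\chi(X) := \hom_A(E,X) - \ext_A^1(E,X)$.
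The long exact sequence gives
$$
\chi(L \oplus L') = \hom_A(E,I) - \ext_A^1(E,L') = \hom_A(E,I) - \ext_A^2(E,L).
$$
Take a universal extension
$$
0 \to L \oplus L' \to M \to E^k \to 0,
$$
that is, one for which $\Hom_A(E,E^k) \to \Ext_A^1(E,L \oplus L')$ is onto.
As $E$ is rigid, we get $\Ext_A^1(E,M) = 0$ and $\hom_A(E,M) = \chi(L \oplus L') + \hom_A(E,E^k)$.

The module $N := I \oplus E^k$ has the same dimension vector $\bd$ as $M$.
It satisfies $\Ext_A^1(E,N) = 0$ and
$$
\hom_A(E,N) - \hom_A(E,M) = \ext_A^2(E,L) > 0.
$$
By Lemma~\ref{lem:separate}, no component of $\rep(A,r\bd)$ contains two of the modules $M^p \oplus N^{r-p}$ with $0 \le p \le r$.
\end{proof}


\section{Cycles and loops}


In this section we prove Theorem~\ref{thm:general}.
Part (a) is Proposition~\ref{prop:rigid}.

\subsection{The ideal $J$}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b) and (c)]
Put $A_i := A/A(1-e_i)A$.
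A self-extension of the $A$-module $A_i$ is supported at $i$, so it is an $A_i$-module and splits.
Thus $A_i$ is rigid, and by (a) the kernel $U_i := A(1-e_i)Ae_i$ of $Ae_i \to A_i$ is projective.

Let $\alpha\df i \to j$ be an arrow with $i \not= j$.
Then $\alpha \in e_jU_i$, and $\alpha \notin \rad(U_i)$ because $\rad(U_i) \subseteq \rad^2(A)$.
So $Ae_j$ is a direct summand of $U_i$, and $\dim Ae_j < \dim Ae_i$.
Therefore every oriented cycle is a product of loops.
It follows that $J$ is an ideal, that $A = S \oplus J$, that $e_iAe_i \cong A_i$ and that $Je_i = U_i$.

The varieties $\rep(A_i,d)$ are among the varieties $\rep(A,\bd)$, so $A_i$ is not abundant.
By (a), the injective $A_i$-modules have finite projective dimension.
Over a finite-dimensional local algebra such modules are projective.
This proves (b).

We have seen that $J$ is a projective left $A$-module.
By duality it is also a projective right $A$-module.
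Hence $B \cong S \otimes_A J \cong J \otimes_A S$ is projective over $S$ on both sides.
Moreover, multiplication induces isomorphisms $J \otimes_A J^k \cong J^{k+1}$, and therefore isomorphisms $B \otimes_S J^k/J^{k+1} \cong J^{k+1}/J^{k+2}$.
This proves (c).
\end{proof}

\subsection{Submodules and factor modules}\label{sec:grass}
The following construction is used for (d) and again in Section~\ref{sec:reflections}.
Let $\Lambda$ be a local selfinjective algebra and $I$ a free $\Lambda$-module.
Let $Y \mapsto W_Y$ be a morphism from a variety $\cY$ to $\rep(\Lambda,w)$, and let $d + d' = w + \dim I$.
With $Y$ running through $\cY$, define
\begin{align*}
\cX &:= \{ (Y,U,\phi) \mid U \in \rep(\Lambda,d),\ \phi \in \Hom_\Lambda(U,W_Y) \},\\
\cX' &:= \{ (Y,U',\psi) \mid U' \in \rep(\Lambda,d'),\ \psi \in \Hom_\Lambda(W_Y,U') \},\\
\cG &:= \{ (Y,U) \mid U \text{ is a $d$-dimensional submodule of } W_Y \oplus I \}.
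\end{align*}
Define $\cE$ like $\cX$, but with monomorphisms $U \to W_Y \oplus I$ in place of $\phi$.
Define $\cE'$ like $\cX'$, but with epimorphisms $W_Y \oplus I \to U'$ in place of $\psi$.
We get morphisms
\begin{equation}\label{eq:zigzag}
\cX \longleftarrow \cE \longrightarrow \cG \longleftarrow \cE' \longrightarrow \cX'.
\end{equation}
The outer ones forget the part of the map which involves $I$.
The inner ones take the image and the kernel, respectively.

\begin{Lem}\label{lem:zigzag}
All four maps in \eqref{eq:zigzag} are open, and the two inner ones are surjective.
The image of $\cE \to \cX$ contains every $(Y,U,\phi)$ such that $U$ embeds into $I$.
\end{Lem}

\begin{proof}
Since $I$ is injective, $\hom_\Lambda(U,I)$ depends only on $d$.
So $\cE$ is an open subset of a vector bundle over $\cX$.
Since $I$ is projective, $\cE'$ is in the same way an open subset of a vector bundle over $\cX'$.
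The inner maps are the frame bundles of the tautological subbundle and quotient bundle on $\cG$.
The last claim is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(d)]
The algebra $\Lambda := e_iAe_i \cong A_i$ is selfinjective and geometrically bounded.
Let $M$ be a $\Lambda$-module with an open orbit, and let $I$ be the direct sum of its injective envelope and $\Lambda^k$, where $k \ge 0$.
Every embedding $M \to I$ has cokernel $\Omega^{-1}(M) \oplus \Lambda^k$.
Lemma~\ref{lem:zigzag}, with $\cY$ a point and $w = 0$, shows that this cokernel has an open orbit.

The simple module $K$ has an open orbit, hence so has $\Omega^{-p}(K) \oplus \Lambda^k$ for all $p \ge 1$ and $k \ge 0$.
Suppose that $K$ is not periodic.
Then the modules $\Omega^{-p}(K)$ are pairwise non-isomorphic and have no free summands.
Infinitely many of them have the same dimension modulo $\dim \Lambda$.
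Adding free summands, we find arbitrarily many open orbits in a single variety $\rep(\Lambda,d)$.
Their closures are distinct components, a contradiction.
\end{proof}


\section{Tensor algebras}\label{sec:tensor}


In Sections~\ref{sec:tensor}--\ref{sec:coxeter}, $(S,B)$ is a uniserial pro-species and $A = T_S(B)$.
An $A$-module is then an $S$-module $M$ together with an $S$-linear map $B \otimes_S M \to M$.

\subsection{A quadratic form}
Put $L_k := K[X]/(X^k)$.
For a module $M$ over $K[X]/(X^c)$ let $[M] \in \R^{c-1}$ be the vector of multiplicities of $L_1,\ldots,L_{c-1}$ as direct summands of $M$.
Thus free summands are ignored.
Define a bilinear form by
$$
([L_k],[L_l]) := \min\{k,l\} - kl/c.
$$
Its Gram matrix is the inverse of the Cartan matrix of type $A_{c-1}$, so it is positive definite.
We denote its norm by $|\cdot|$.
Since $\hom(L_k,L_l) = \min\{k,l\}$, we have
\begin{equation}\label{eq:hom}
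\hom(M,N) = \frac{\dim M \cdot \dim N}{c} + ([M],[N]).
\end{equation}
Let $V_i$ be this Euclidean space for $S_i$, and let $V$ be the orthogonal sum of the $V_i$.
Every $S$-module $M$ has a class $[M] \in V$.

Suppose that $B_{ji} \not= 0$.
The bimodule $DB_{ji}$ is again free on both sides.
As $S_j$ is a symmetric algebra, the right adjoint of $B_{ji} \otimes_{S_i} -$ is
\begin{equation}\label{eq:adjoint}
\Hom_{S_j}(B_{ji},-) \cong DB_{ji} \otimes_{S_j} -.
\end{equation}
Both functors are exact and preserve free modules.
They induce linear maps $F_{ji}\df V_i \to V_j$ and $F_{ij}\df V_j \to V_i$ with non-negative integer matrices.
Let $F\df V \to V$ be the map with these blocks, all other blocks being zero.

The two functors multiply dimensions by $\dim B_{ji}/c_i$ and $\dim B_{ji}/c_j$, respectively.
So adjunction and \eqref{eq:hom} show that $F$ is self-adjoint.
Define
$$
q(v) := |v|^2 - \tfrac12 (Fv,v) = \sum_i |v_i|^2 - \sum_{i<j} (F_{ji}v_i,v_j).
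$$
This form is positive definite if and only if all eigenvalues of $F$ are smaller than $2$.

\subsection{Stratification by Jordan types}
For an $S$-module $M$ with dimension vector $\bd$, let $\cS(M)$ be the set of points of $\rep(A,\bd)$ whose underlying $S$-module is isomorphic to $M$.
It is a vector bundle over the orbit of $M$ in $\rep(S,\bd)$, with fibre $\Hom_S(B \otimes_S M,M)$.
So it is irreducible and locally closed, and \eqref{eq:hom} gives
\begin{equation}\label{eq:dim}
\dim \cS(M) = \delta(\bd) - q([M]),
\end{equation}
where $\delta(\bd)$ depends only on $\bd$.

There are finitely many strata, so each component is the closure of exactly one stratum $\cS(M)$.
We call $[M]$ the \emph{type} of the component.
Since $\bd$ and $[M]$ determine $M$, different components of $\rep(A,\bd)$ have different types.
The closure of a stratum is a component if and only if the stratum contains a non-empty open subset of $\rep(A,\bd)$.

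\begin{Lem}\label{lem:type}
If $\cS(M)$ lies in a component of type $w$, then $q(w) \le q([M])$ and $|w| \le |[M]|$.
\end{Lem}

\begin{proof}
The first inequality follows from \eqref{eq:dim}.
If the component is the closure of $\cS(N)$, then $M$ lies in the orbit closure of the $S$-module $N$.
Hence $\hom_S(N,N) \le \hom_S(M,M)$, and \eqref{eq:hom} gives the second inequality.
\end{proof}

\begin{Prop}\label{prop:abundant}
If $q$ is not positive definite, then $A$ is abundant.
\end{Prop}

\begin{proof}
Let $\lambda \ge 2$ be the largest eigenvalue of $F$.
By the Perron--Frobenius theorem it has an eigenvector $v$ with non-negative coordinates.

Suppose that $\lambda = 2$, so that $q \ge 0$ and $q(v) = 0$.
The non-negative vectors in $\Ker(F-2)$ form a rational polyhedral cone.
So we may assume that all coordinates of $v$ are integers divisible by $c_1 \cdots c_n$.
Choose an $S$-module $M$ with $[M] = v$.
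There is a projective $S$-module $P$ with the same dimension vector $\bd$.
By \eqref{eq:dim}, the strata $\cS(M^p \oplus P^{r-p})$ with $0 \le p \le r$ all have maximal dimension in $\rep(A,r\bd)$.
Their closures are $r+1$ distinct components.

Now suppose that $\kappa := \lambda/2 - 1 > 0$, and normalize $v$ by $|v| = 1$.
The form $q_+(w) := q(w) + \kappa|w|^2$ is positive semidefinite, and $v$ lies in its radical.
For real $z \ge 0$, let $v(z)$ be obtained from $zv$ by rounding each coordinate belonging to $V_i$ down to a multiple of $c_i$.
There is a constant $C$, independent of $z$, with
$$
|v(z) - zv| \le C
\qquad\text{and}\qquad
q_+(v(z)) = q_+(v(z) - zv) \le \kappa C^2.
$$
Let $M$ be any $S$-module with $[M] = v(z)$, and let $w$ be the type of a component containing $\cS(M)$.
Lemma~\ref{lem:type} gives $|w| \le |v(z)|$ and
$$
\kappa|w|^2 \ge -q(w) \ge -q(v(z)) \ge \kappa|v(z)|^2 - \kappa C^2.
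$$
Hence $z - 2C \le |w| \le z + 2C$.

Fix $z_0 > 4C$.
Choose $\bd$ such that $c_i$ divides $d_i$ and $d_i \ge z_0 \sum_k kv_{ik}$ for all $i$, where the $v_{ik}$ are the coordinates of $v_i$.
For $0 \le p \le r$ there is then an $S$-module with class $v(pz_0)$ and dimension vector $r\bd$.
The types of components containing the corresponding $r+1$ strata have pairwise different norms.
\end{proof}


\section{Reflections}\label{sec:reflections}


\subsection{Generic submodules}
The next lemma says that a generic submodule is a direct summand up to a part of bounded size.
Varieties of invariant subspaces are studied in detail in \cite{Sh}, but a direct argument is enough here.

\begin{Lem}\label{lem:generic}
Let $U \subseteq W$ be modules over $K[x]/(x^c)$.
Suppose that $U$ has an open neighbourhood in the Grassmannian of submodules of $W$ all of whose members are isomorphic to $U$.
Then each coordinate of $[U] + [W/U] - [W]$ has absolute value at most $c^2$.
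\end{Lem}

\begin{proof}
For a module $M$ and $1 \le k \le c$ put
$$
H_k(M) := (\Ker(x) \cap x^{k-1}M)/(\Ker(x) \cap x^kM).
$$
This is functorial in $M$, and $\dim H_k(M)$ is the multiplicity of $L_k$ in $M$.
The map $H_c(U) \to H_c(W)$ is injective.
We claim that $H_k(U) \to H_k(W)$ is injective whenever $\dim H_k(U) \ge 2$.

Suppose that it is not.
We can then decompose $U = \langle u \rangle \oplus \langle u' \rangle \oplus U_0$ with $\langle u \rangle \cong \langle u' \rangle \cong L_k$, in such a way that $x^{k-1}u$ represents an element of the kernel.
Thus $x^{k-1}u = x^kw$ for some $w \in W$.
For $z \in K$ let $N_z$ be the span of the vectors $x^pu$ and $x^p(u'+zw)$ with $0 \le p < k$.
It is a submodule, because
$$
x^k(u'+zw) = zx^{k-1}u.
$$
For $z$ in a neighbourhood of $0$ we have $\dim N_z = 2k$ and $N_z \cap U_0 = 0$.
So the modules $N_z \oplus U_0$ form a curve through $U$ in the Grassmannian.
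For $z \not= 0$, the rank of $x^k$ on $N_z \oplus U_0$ is larger than on $U$.
This contradicts the hypothesis and proves the claim.

Write $U = U' \oplus U''$, where $U''$ is the sum of those $L_k$ with $k < c$ which occur exactly once in $U$.
Then $\dim U'' \le c(c-1)/2$, and all maps $H_k(U') \to H_k(W)$ are injective.
Choose left inverses of these maps.
Decomposing $W$ and $U'$ into indecomposables, we see that they are induced by a homomorphism $W \to U'$.
Its restriction to $U'$ is the identity on all $H_k(U')$.
This restriction is therefore injective on the socle, so it is an automorphism.

Thus $W = U' \oplus W'$ for some $W'$, and $W/U$ is a factor module of $W'$ by a submodule of dimension $\dim U''$.
The multiplicity of $L_k$ in a module is $\rk(x^{k-1}) - 2\rk(x^k) + \rk(x^{k+1})$.
In passing from $W'$ to $W/U$, each of these ranks drops by a number between $0$ and $\dim U''$.
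So the coordinates of
$$
[U] + [W/U] - [W] = [U''] + [W/U] - [W']
$$
have absolute value at most $1 + 2\dim U'' \le c^2$.
\end{proof}

\subsection{Reflecting a component}
Let $i$ be a \emph{source}, that is, $B_{ij} = 0$ for all $j$.
Define a uniserial pro-species $(S,B')$ by setting $B'_{ij} := DB_{ji}$ and $B'_{ji} := 0$ for all $j$, and keeping the other bimodules.
Put $A' := T_S(B')$.
By \eqref{eq:adjoint}, $(S,B')$ and $(S,B)$ have the same map $F$.

For any vertex $i$ define $s_i\df V \to V$ by
$$
s_i(v)_i := (Fv)_i - v_i
\qquad\text{and}\qquad
s_i(v)_j := v_j \text{ for } j \not= i.
$$
This is an involution of the integer lattice.
It preserves $q$, because the terms of $q(v)$ which involve $v_i$ add up to $-(v_i,(Fv)_i - v_i)$.

\begin{Prop}\label{prop:reflect}
Let $i$ be a source, and let $v$ be the type of a component of $\rep(A,\bd)$.
Then some $\rep(A',\bd')$ has a component of type $v'$ such that all coordinates of $v' - s_i(v)$ have absolute value at most $c_i^2$.
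\end{Prop}

\begin{proof}
We use Section~\ref{sec:grass} with $\Lambda := S_i$, $d := d_i$ and $I := S_i^{d_i}$.
Let $\cY$ be the variety of $A$-modules with dimension $0$ at $i$ and dimension $d_j$ at each $j \not= i$.
For $Y \in \cY$ put
$$
W_Y := \bigoplus_j \Hom_{S_j}(B_{ji},e_jY) \cong \bigoplus_j DB_{ji} \otimes_{S_j} e_jY.
$$
A choice of $S_j$-bases of the $B_{ji}$ turns $Y \mapsto W_Y$ into a morphism $\cY \to \rep(S_i,w)$.
By adjunction $\cX = \rep(A,\bd)$.
Moreover $\cX' = \rep(A',\bd')$, where $d_i' = d'$ and $d_j' = d_j$ for $j \not= i$.
Every $d_i$-dimensional $S_i$-module embeds into $I$, so $\cE \to \cX$ is surjective.

The stratum with class $v$ contains a non-empty open subset of $\cX$.
By Lemma~\ref{lem:zigzag} we get a non-empty open subset $\cU \subseteq \cG$ on which $[U] = v_i$ and $[e_jY] = v_j$ for $j \not= i$.
The isomorphism class of $(W_Y \oplus I)/U$ divides $\cU$ into finitely many constructible sets.
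So after shrinking $\cU$ we may assume that this class is constant.
Put $v_i' := [(W_Y \oplus I)/U]$, and $v_j' := v_j$ for $j \not= i$.
By Lemma~\ref{lem:zigzag} again, the stratum of $\cX'$ with class $v'$ contains a non-empty open set.
Hence $v'$ is the type of a component.

Fix $(Y,U) \in \cU$.
The fibre of $\cU$ over $Y$ is a neighbourhood of $U$ as required in Lemma~\ref{lem:generic}.
Since $[W_Y \oplus I] = (Fv)_i$, that lemma gives the bound.
\end{proof}

\begin{Prop}\label{prop:bounded}
If $q$ is positive definite, then $A$ is geometrically bounded.
\end{Prop}

\begin{proof}
Number the vertices such that $B_{ji} = 0$ unless $i < j$, and put $\Phi := s_n \cdots s_1$.
This map preserves a lattice and the positive definite form $q$, so $\Phi^h = 1$ for some $h \ge 1$.

Suppose that $\Phi(v) = v$.
As $s_i$ changes only the $i$-th block, we get $s_i(v) = v$ for all $i$.
So $Fv = 2v$, which gives $q(v) = 0$ and $v = 0$.
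Thus $\Phi - 1$ is invertible, and
\begin{equation}\label{eq:sum}
1 + \Phi + \cdots + \Phi^{h-1} = 0.
\end{equation}

We can reflect $(S,B)$ successively at $1,\ldots,n$, and the result is isomorphic to $(S,B)$.
Let $v^{(0)}$ be the type of a component of some $\rep(A,\bd)$.
Applying Proposition~\ref{prop:reflect} $n(h-1)$ times, we obtain types $v^{(1)},\ldots,v^{(h-1)}$ with
$$
|v^{(p)} - \Phi^p(v^{(0)})| \le C,
$$
where $C$ depends only on $(S,B)$.
By \eqref{eq:sum} we have $|v^{(0)} + \cdots + v^{(h-1)}| \le hC$.
All summands have non-negative integer coordinates.
So $v^{(0)}$ belongs to a finite set which does not depend on $\bd$.
The size of this set bounds $\irr(A,\bd)$.
\end{proof}


\section{Coxeter graphs}\label{sec:coxeter}


It remains to decide when $q$ is positive definite.

\subsection{Invariant vectors}
Over $K[X]/(X^c)$, the syzygy operator induces the isometry $\omega\df [L_k] \mapsto [L_{c-k}]$.
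Exact functors which preserve free modules commute with $\Omega$ up to free summands, so $F_{ji}\omega = \omega F_{ji}$.
We call a vector \emph{invariant} if $\omega$ fixes it.
For $0 < k,l < c$, the invariant vectors $u_k := [L_k] + [L_{c-k}]$ satisfy
\begin{equation}\label{eq:u}
(u_k,u_l) = 2(u_k,[L_l]) = 2\min\{k,l,c-k,c-l\}.
\end{equation}
In particular, $(u_1,v)$ is the sum of the coordinates of $v$.

Three kinds of maps will occur.
Let $\Ind_\tau$ and $\Res_\tau$ be given by induction and restriction along $K[x]/(x^a) \to K[y]/(y^{\tau a})$, $x \mapsto y^\tau$.
Induction sends $L_k$ to $L_{\tau k}$.
Restriction sends $L_l$ to a sum of $\tau$ modules, each of which is $L_{\lfloor l/\tau \rfloor}$ or $L_{\lceil l/\tau \rceil}$.
These two maps are adjoint, and $\Res_\tau\Ind_\tau = \tau$.

Next, let $\Adj$ be the endomorphism $[L_k] \mapsto [L_{k-1}] + [L_{k+1}]$ of $\R^{c-1}$.
It is the adjacency matrix of a path, and the Gram matrix of our form is $(2-\Adj)^{-1}$.
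So $\Adj$ is self-adjoint with norm $2\cos(\pi/c)$.

\subsection{Two vertices}

\begin{Lem}\label{lem:fusion}
Let $f \equiv (y-\xi x)(y-\eta x)$ modulo $(x,y)^3$ with $\xi,\eta \in K^*$, and put $O := K[[x,y]]/(f)$.
For $k \ge 1$, the $K[y]$-module $O/x^kO$ is isomorphic to $L_k \oplus L_k$ if $\theta_k = 0$, and to $L_{k-1} \oplus L_{k+1}$ otherwise.
\end{Lem}

\begin{proof}
By Weierstrass preparation, $O$ has basis $1,x$ over $K[[y]]$ and basis $1,y$ over $K[[x]]$.
We claim that
$$
y^k = (\theta_kx^{k-1} + \cdots)\,y - (\xi\eta\theta_{k-1}x^k + \cdots),
$$
where $\theta_0 := 0$ and the dots stand for higher powers of $x$.
This is clear for $k = 1,2$.
It follows in general by induction, using $\theta_{k+1} = (\xi+\eta)\theta_k - \xi\eta\theta_{k-1}$.

So $y^{k+1}$ annihilates $O/x^kO$, and $y^k$ does so if and only if $\theta_k = 0$.
This module has dimension $2k$ and is generated by two elements over $K[y]$.
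The lemma follows.
\end{proof}

Fix $i < j$, and use the notation $x,y,a,b,R$ of Section~\ref{sec:main}.
Let $\lambda_{ij}$ be the common operator norm of $F_{ji}$ and $F_{ij}$.

\begin{Prop}\label{prop:ranktwo}
The following hold:
\begin{itemize}
\item[(a)] If $m_{ij} < \infty$, then $\lambda_{ij} = 2\cos(\pi/m_{ij})$.
\item[(b)] If $m_{ij} = 3$, then $c_i = c_j$, and $F_{ji}$ and $F_{ij}$ are the identity on invariant vectors.
If $4 \le m_{ij} < \infty$, then each of them agrees on invariant vectors with one of $\Ind_2$, $\Ind_3$, $\Res_2$, $\Res_3$, or with $\Adj$ for $c \ge 4$.
\item[(c)] If $m_{ij} \not= 2$, then $c_i,c_j \ge 2$, and $F_{ji}$ and $F_{ij}$ have no zero columns.
\item[(d)] If $m_{ij} = \infty$, then $\lambda_{ij} \ge 2$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $N := B_{ji}$.
We have $\Hom_{S_j}(N,L_l) \cong D(N/y^lN)$, and $S_i$-modules are self-dual.
Hence
$$
F_{ji}[L_k] = [N/x^kN]
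\qquad\text{and}\qquad
F_{ij}[L_l] = [N/y^lN].
$$
So the roles of $x$ and $y$ are symmetric.
Free $R$-summands of $N$ contribute nothing, and we may assume that $N$ is non-zero and has none.
This forces $a,b \ge 2$.

The algebra $R$ is local and selfinjective, and all syzygies and cosyzygies of $N$ over $R$ are free over $S_i$ and over $S_j$.
The sequence defining $\Omega(N)$ splits over $S_i$ and over $S_j$.
So replacing $N$ by $\Omega(N)$ composes $F_{ji}$ and $F_{ij}$ with $\omega$.
This changes neither $\lambda_{ij}$ nor the action on invariant vectors.

\emph{Step 1: Proof of (a) and (b).}
Since $fR = \Omega(R/fR)$, we may assume that $N = R/fR$ with $f$ elementary.
In case (E1) we have $N = S_j$, with $x$ acting as a unit times $y^\tau$.
So $F_{ji} = \Ind_\tau$ and $F_{ij} = \Res_\tau$, and $\lambda_{ij} = \sqrt{\tau} = 2\cos(\pi/m)$.
In case (E2), Lemma~\ref{lem:fusion} gives $N = O/x^mO$ and $F_{ji} = \Adj$.
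Then also $F_{ij} = \Adj$, and $\lambda_{ij} = 2\cos(\pi/m)$.

\emph{Step 2: Proof of (c).}
Let $g \ge 1$ be the minimal number of generators of the $R$-module $N$.
Splice minimal projective and injective resolutions of $N$.
We get an exact complex of free $R$-modules whose differentials have entries in the maximal ideal.
It is split exact over $S_i$, so it remains exact modulo $x$.
Hence $N/xN$ embeds into the radical of a free $S_j$-module.
It therefore has no free summand, and it has exactly $g$ indecomposable summands.
The same holds for $N/yN$.

Thus $F_{ij}u_1$ is a sum of $g$ vectors of the form $u_p$.
By \eqref{eq:u}, the $k$-th column sum of $F_{ji}$ is
$$
(u_1,F_{ji}[L_k]) = (F_{ij}u_1,[L_k]) \ge g.
$$
The same bound holds for $F_{ij}$, which proves (c).
The spectral radius of a non-negative matrix is at least its smallest column sum, so we also get $\lambda_{ij} \ge g$.

\emph{Step 3: Reduction to a plane curve.}
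To prove (d), assume that $\lambda_{ij} < 2$.
Then $g = 1$, so $N/yN \cong L_\sigma$ and $N/xN \cong L_\tau$ with $0 < \sigma < a$ and $0 < \tau < b$.
Moreover $a\tau = \dim N = b\sigma$.

Passing to $\Omega(N)$ replaces $(\sigma,\tau)$ by $(a-\sigma,b-\tau)$.
This passage is harmless.
Indeed, if $N = R/fR$ and $fR \cong R/f'R$, then $f'R$ is a cyclic module annihilated by $f$ and of dimension $\dim N$, so $N \cong f'R$.
Using also the symmetry between $x$ and $y$, we may assume that
$$
\sigma \le a/2, \qquad \tau \le b/2, \qquad \sigma \le \tau.
$$
We show that then $N \cong R/fR$ with $f$ elementary.

Write $N = R/fR$ with $f \in K[[x,y]]$, and put $O := K[[x,y]]/(f)$.
The series $f(x,0)$ and $f(0,y)$ have orders $\sigma$ and $\tau$.
So $O$ is free of rank $\tau$ over $K[[x]]$ and of rank $\sigma$ over $K[[y]]$.
Comparing dimensions, we get $N = O/x^aO = O/y^bO$.
Therefore $f$ divides $y^b - \gamma x^a$ for some unit $\gamma \in K[[x,y]]$.

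Give $x$ weight $\tau$ and $y$ weight $\sigma$.
The initial form of $f$ divides $y^b - \gamma(0)x^a$, so it is not divisible by $y$.
Hence it contains $x^\sigma$, and all monomials of $f$ have weight at least $\sigma\tau$.
Writing $f = f_0(x) + f_1(x)y + \cdots$, we obtain
\begin{equation}\label{eq:order}
\operatorname{ord}(f_0) = \sigma
\qquad\text{and}\qquad
\operatorname{ord}(f_1) \ge \sigma - \sigma/\tau.
\end{equation}

\emph{Step 4: The possible pairs $(\sigma,\tau)$.}
We have $F_{ji}u_1 = u_\tau$, where $|u_1|^2 = 2$ and $|u_\tau|^2 = 2\tau$.
Thus $\tau \le 3$.
If $\sigma = 1$, then Weierstrass preparation shows that $f$ is a unit times a series as in (E1).

Let $\sigma \ge 2$, so that $a,b \ge 4$ and $|u_2|^2 = 4$.
The $K[[x]]$-module $N/y^2N$ has generators $1,y$ and relations $f_0 + f_1y$ and $f_0y$.
Hence
$$
F_{ij}u_2 = u_p + u_{2\sigma-p},
\qquad\text{where } p := \min\{\sigma,\operatorname{ord}(f_1)\}.
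$$
If $p = \sigma$, then $|F_{ij}u_2|^2 = 8\sigma \ge 16$, which contradicts $\lambda_{ij} < 2$.
So \eqref{eq:order} forces $\sigma = \tau$ and $p = \sigma - 1$.
If $\sigma = \tau = 3$, then $a \ge 6$ and $|u_2+u_4|^2 \ge 16$ by \eqref{eq:u}, again a contradiction.

Thus $\sigma = \tau = 2$ and $a = b =: m \ge 4$.
Up to a scalar, $f$ is as in Lemma~\ref{lem:fusion}.
From $x^mO = y^mO$ we get $\theta_m = 0$.
If $\theta_k = 0$ for some $1 \le k < m$, then $F_{ji}[L_k] = 2[L_k]$, which is impossible.
So $f$ is as in (E2).
\end{proof}

\subsection{Any number of vertices}
The \emph{Coxeter graph} $\Gamma$ of $(S,B)$ has an edge $\{i,j\}$ with label $m_{ij}$ whenever $m_{ij} \ge 3$.
By \cite[Theorem~6.4]{Hu}, the Coxeter group is finite if and only if the form
$$
q_\Gamma(z) := \sum_i z_i^2 - \sum_{i<j} 2\cos(\pi/m_{ij})z_iz_j
$$
on $\R^n$ is positive definite.

\begin{Prop}\label{prop:coxeter}
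The form $q$ is positive definite if and only if the Coxeter group of $(S,B)$ is finite.
\end{Prop}

\begin{proof}
If the group is finite, then all $m_{ij}$ are finite.
Proposition~\ref{prop:ranktwo}(a) gives $q(v) \ge q_\Gamma(|v_1|,\ldots,|v_n|)$, so $q$ is positive definite.

Conversely, let $q$ be positive definite.
All $m_{ij}$ are finite by Proposition~\ref{prop:ranktwo}(d).
If $\Gamma$ contained a cycle, then by Proposition~\ref{prop:ranktwo}(c) the corresponding principal submatrix of $F$ would have all column sums at least $2$.
It would then have an eigenvalue at least $2$, which is impossible.
So $\Gamma$ is a forest.

For each edge, the norm of $F_{ji}$ is attained at an invariant vector.
Indeed, if $w$ is a non-negative eigenvector for the largest eigenvalue of $F_{ij}F_{ji}$, then so is $w + \omega w$.

We claim that each connected component of $\Gamma$ has at most one label greater than $3$.
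Otherwise there is a path $i_0,i_1,\ldots,i_{p+1}$ with $p \ge 1$ whose first and last labels exceed $3$ and whose other labels equal $3$.
The vertices $i_1,\ldots,i_p$ have the same value $c$ of $c_i$.
Put $F' := F_{i_0i_1}$ and $F'' := F_{i_{p+1}i_p}$.
For an invariant vector $u \in \R^{c-1}$, the vector $(\frac12F'u,u,\ldots,u,\frac12F''u)$ supported on the path has $q$-value
$$
|u|^2 - \tfrac14|F'u|^2 - \tfrac14|F''u|^2.
$$
So we reach a contradiction once we find an invariant $u \not= 0$ with
\begin{equation}\label{eq:four}
|F'u|^2 + |F''u|^2 \ge 4|u|^2.
\end{equation}

Both $F'$ and $F''$ are on the list in Proposition~\ref{prop:ranktwo}(b), and both have norm at least $\sqrt2$.
If they agree on invariant vectors, take $u$ where the norm is attained.
If one of them is $\Ind_\tau$, which multiplies all lengths by $\sqrt\tau$, take $u$ where the norm of the other is attained.

In the remaining cases $c \ge 4$, and we take $u := u_k$ with $k := \lfloor c/2 \rfloor$.
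We have $\Adj u = u_{k-1} + u_{k+1}$, and $\Res_\tau u = \tau u_{\lfloor a/2 \rfloor}$ if $c = \tau a$ with $a \ge 2$.
By \eqref{eq:u},
$$
\frac{|\Adj u|^2}{|u|^2} \ge 4 - \frac4k
\qquad\text{and}\qquad
\frac{|\Res_\tau u|^2}{|u|^2} \ge
\begin{cases}
\tau & \text{if $a$ is even},\\
2\tau/3 & \text{if $a$ is odd}.
\end{cases}
$$
For the pair $\{\Res_3,\Adj\}$ the two ratios add up to at least $2+2$.
For $\{\Res_2,\Res_3\}$ the number $c/3$ is even, and we get at least $\frac43+3$.
For $\{\Res_2,\Adj\}$ we get at least $2+2$ if $c = 4$, and at least $\frac43+\frac83$ if $c \ge 6$.
This proves \eqref{eq:four} and the claim.

Now consider a connected component of $\Gamma$ with at least one edge, and choose an edge $\{i,j\}$ in it with maximal label.
There are invariant unit vectors $w_i$ and $w_j$ with $F_{ji}w_i = \lambda_{ij}w_j$.
All other edges have label $3$.
For a vertex $l$ of the component, let $w_l$ be a copy of $w_i$ or of $w_j$, according to the side of the edge on which $l$ lies.
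Then $q(\sum_l z_lw_l) = q_\Gamma(z)$ for all $z$ supported on the component.
Hence $q_\Gamma$ is positive definite.
\end{proof}


\section{Quivers without loops}


\begin{proof}[Proof of Theorem~\ref{thm:noloops}]
If $A$ is hereditary, then $\cI = 0$ and every $\rep(A,\bd)$ is an affine space.
So (i) implies (ii) and (iii).
Clearly (iii) implies (iv).
As $Q$ has no loops, all simple modules are rigid.
So (iv) implies (i) by Proposition~\ref{prop:rigid}.

Finally, assume (ii), and put $\bd := \dimv(A)$.
The orbit of ${_A}A$ is open, hence dense in $\rep(A,\bd)$.
Fix a vertex $j$.
For $M \in \rep(A,\bd)$, the arrows ending in $j$ give a linear map
$$
\mu_M\df \bigoplus_{t(\alpha) = j} e_{s(\alpha)}M \to e_jM.
$$
Let $\ell$ be the dimension of its domain.
The image of $\mu_A$ is $\rad(e_jA)$, which has dimension $d_j - 1$.
By density, $\rk(\mu_M) \le d_j - 1$ for all $M$.

Choose arbitrary matrices for the arrows ending in $j$, and let all other arrows act as zero.
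Since there is no loop at $j$, all paths of length two then act as zero, so we get a point of $\rep(A,\bd)$.
Hence $\min\{\ell,d_j\} \le d_j - 1$, that is, $\ell \le d_j - 1$.
Thus $\mu_A$ is injective, and
$$
\rad(e_jA) \cong \bigoplus_{t(\alpha) = j} e_{s(\alpha)}A
$$
is a projective right module.
This holds for every $j$, so $A$ is hereditary.
\end{proof}


\section{Quivers with loops}


\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Clearly (i) implies (ii).
Propositions~\ref{prop:coxeter} and~\ref{prop:bounded} show that (iii) implies (i).

Assume (ii), and let $S$, $J$ and $B$ be as in Theorem~\ref{thm:general}.
By that theorem and the assumption on loops, $(S,B)$ is a uniserial pro-species.
We claim that $J \to B$ has a section as a map of $S$-$S$-bimodules.

If $\cI$ is homogeneous, then the degree one part of $A$ gives such a section.
Under the other hypothesis we treat each map $e_jJe_i \to B_{ji}$ separately.
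If there is no arrow $i \to j$, then $B_{ji} = 0$.
If there is one and it is not a shortcut, then $e_jJ^2e_i = 0$.
If it is a shortcut, then $S_i = K$ or $S_j = K$, so $B_{ji}$ is a projective bimodule.
This proves the claim.

The section induces an algebra homomorphism $T_S(B) \to A$.
It is surjective because $J$ is nilpotent, and both algebras have the same dimension by Theorem~\ref{thm:general}(c).
So $A \cong T_S(B)$.
By Propositions~\ref{prop:abundant} and~\ref{prop:coxeter}, the Coxeter group is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GLS}]
By its defining relations, $H = T_S(B)$ for a uniserial pro-species of the following form.
For an edge oriented from $i$ to $j$, put $k := \gcd(c_i,c_j)$, $\sigma := c_i/k$ and $\tau := c_j/k$.
Then $B_{ji}$ is a sum of $g$ copies of $R/(x^\sigma - y^\tau)R$, where $g^2\sigma\tau = c_{ij}c_{ji}$.

If $k = 1$, then this module is free and $m_{ij} = 2$.
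If $k \ge 2$, then $\sigma \le c_i/2$ and $\tau \le c_j/2$, and $\sigma$ and $\tau$ are coprime.
The proof of Proposition~\ref{prop:ranktwo} shows that $m_{ij} = 3,4,6$ for $c_{ij}c_{ji} = 1,2,3$, and that $m_{ij} = \infty$ otherwise.
So the Coxeter group of $(S,B)$ is the Weyl group of the valued graph in the statement.
Now apply Propositions~\ref{prop:abundant}, \ref{prop:bounded} and~\ref{prop:coxeter}.
\end{proof}

\subsection{An inhomogeneous example}\label{sec:example}
Let $Q$ have arrows $\alpha\df 1 \to 2$, $\beta\df 2 \to 3$ and $\gamma\df 1 \to 3$, and a loop $\vep_i$ at each vertex $i$.
Let $\cI$ be generated by
$$
\vep_1^2, \quad \vep_2^2, \quad \vep_3^2, \quad
\vep_2\alpha - \alpha\vep_1, \quad
\vep_3\beta - \beta\vep_2, \quad
\vep_3\gamma + \gamma\vep_1 - \beta\alpha.
$$
The Coxeter graph of $(S,J/J^2)$ is a triangle.
So $A = KQ/\cI$ does not satisfy condition (iii) of Theorem~\ref{thm:loops}.
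We show that it is nevertheless geometrically bounded.

Let $A'$ be the path algebra of $1 \to 2 \leftarrow 3$ with coefficients in $K[X]/(X^2)$.
It has Coxeter type $A_3$, so it is geometrically bounded.
Put $\bd' := (d_1,d_2+d_3,d_3)$.
To a point of $\rep(A,\bd)$ we assign the point of $\rep(A',\bd')$ with loops
$$
\vep_1, \qquad
\begin{pmatrix} \vep_2 & 0 \\ \beta & -\vep_3 \end{pmatrix}, \qquad
-\vep_3
$$
and with arrows $\binom{\alpha}{\gamma}$ and $\iota := \binom{0}{1}$.
This identifies $\rep(A,\bd)$ with the set of points of $\rep(A',\bd')$ in which the arrow $3 \to 2$ acts as $\iota$.

The points in which this arrow is injective form an open subset of $\rep(A',\bd')$.
This subset is a homogeneous bundle with fibre $\rep(A,\bd)$ over the $\GL_{d_2+d_3}(K)$-orbit of $\iota$.
The stabilizer of $\iota$ is connected, so the bundle and its fibre have the same number of components.
Hence $\irr(A,\bd) \le \irr(A',\bd')$.


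\end{document}
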